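\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sa}{\mathcal{S}_\alpha}
\newcommand{\Wi}{W_\alpha^{\leftarrow}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdc}{\overset{\mathrm{f.d.}}{\Rightarrow}}
\newcommand{\dod}{\overset{\mathrm{d}}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Scaling limits of random processes with immigration:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
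\maketitle

\begin{abstract}
Let $(X_k,\xi_k)$, $k\ge1$, be i.i.d.\ pairs, each made of a c\`adl\`ag process and a
positive random variable. Put $S_k=\xi_1+\dots+\xi_k$ and
$Y(t)=\sum_{k\ge0}X_{k+1}(t-S_k)\1_{\{S_k\le t\}}$. Iksanov, Marynych and Meiners found
the scaling limits of the finite-dimensional distributions of $Y$ when $\xi_1$ is
attracted to a stable law of index $\alpha\ne1$. We prove their two theorems, for finite
and for infinite mean, by one computation with characteristic functions. No earlier limit
theorem for shot noise is used. Two hypotheses that the original statements leave implicit
are spelled out and shown to be indispensable, and several others are removed.
\end{abstract}

\section{Introduction}

\subsection{Random processes with immigration at the epochs of a renewal process}

Write $D$ for the space of c\`adl\`ag functions on $[0,\infty)$, extended by zero to the
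negative half-line. Consider a process $X$ with paths in $D$ and a positive random variable
$\xi$, possibly dependent, and independent copies $(X_k,\xi_k)$, $k\ge1$, of $(X,\xi)$. Set
\[
\mu:=\E\xi,\quad S_0:=0,\quad S_k:=\xi_1+\dots+\xi_k,\quad
\nu(t):=\#\{k\ge0:S_k\le t\},\quad U(t):=\E\nu(t).
\]
The \emph{random process with immigration} is
\[
Y(t):=\sum_{k\ge0}X_{k+1}(t-S_k),\qquad t\ge0 .
\]
Thus an immigrant arrives at each epoch $S_k$ and contributes $X_{k+1}(s)$ at age $s$.

\subsection{Weak convergence of random processes with immigration}

The main results of Iksanov, Marynych and Meiners \cite[Theorems 2.4 and 2.5]{IMM17}
identify the limits of $(Y(ut))_{u>0}$, centered and normalized, as $t\to\infty$. Their
proof splits $Y$ into a martingale and the shot noise $\sum_k h(t-S_k)$, where
$h(t):=\E X(t)$. The martingale is treated by two central limit theorems. Convergence of
the shot noise is imported from \cite[Theorem 1.1]{Iks13} and
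\cite[Theorems 2.7 and 2.9]{IMM14}, which rest on functional limit theorems for $\nu$. The
two parts are then recombined in six cases, according to whether $\mu$ is finite and which
part dominates.

We keep the two parts together. When $\mu<\infty$, the immigrant arriving at $S_k$ is
charged with the portion of the centering that accrues before $S_{k+1}$:
\begin{equation}\label{idea}
Y(t)-\frac1\mu\int_0^t h(y)\,\dd y
=\sum_{k\ge0}\Big(X_{k+1}(t-S_k)-\frac{\xi_{k+1}}{\mu}\,h(t-S_k)\Big)+\frac{\Delta(t)}{\mu},
\end{equation}
where $\Delta(t):=\sum_k\xi_{k+1}h(t-S_k)-\int_0^th(y)\,\dd y$. A first moment bound shows
that $\Delta$ is negligible, and the sum in \eqref{idea} carries both the Gaussian and the
stable fluctuations. When $\mu=\infty$, there is no centering and $Y$ itself is such a sum.
In both cases the characteristic function of the sum is governed by the product of the
characteristic functions of its terms given the arrival times, and this product is a Riemann
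sum in exponential form. So it is enough to expand the characteristic function of one
immigrant. For $\mu<\infty$, the only limit theorem needed for $\nu$ is the law of large
numbers.

\subsection{Bibliographic comments and known results}

Surveys of the subject can be found in \cite{IMM17} and \cite[Chapter 3]{Iks16}. Among later
works, \cite{MV17} gives a functional limit theorem for heavy-tailed $\xi$, while
\cite{DI20} and \cite{IR20} treat the martingale and the shot noise, respectively, for
general arrival times and Gaussian limits. We know of no proof of the two theorems that
avoids the splitting described above.

Several of our ingredients are borrowed. Products of characteristic functions are the
standard tool for Poisson arrivals, see for instance \cite{Lane84}. Lemma~\ref{L:cond} is
the basic lemma of the principle of conditioning, see Jakubowski \cite{Jak86}. The
martingale $\sum_k(1-\xi_k/\mu)$ is familiar from Wald's identity. Treating recent arrivals
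separately is done in \cite{IMM14,IMM17}, and for $\mu=\infty$ our bound on them follows the
idea of \cite[Lemma 5.2]{IMM14}. What we add is the use of \eqref{idea}, the estimate of
$\Delta$ (Lemma~\ref{L:rem}), and a single majorant \eqref{major} that serves all cases.

\subsection{Additional definitions}

As in \cite{IMM17}, the functions $h$, $f(s,t):=\operatorname{Cov}[X(s),X(t)]$ and
$v(t):=f(t,t)$ are assumed finite, with $h,v\in D$. Put $\bar X:=X-h$ and
\[
n(t):=1+t\quad\text{if }\mu<\infty,\qquad n(t):=1/\Prob\{\xi>t\}\quad\text{if }\mu=\infty .
\]
Monotonicity is meant in the weak sense, and regularly varying functions are eventually
positive. Limits are taken as $t\to\infty$ unless stated otherwise. The symbol $\fdc$ denotes
convergence of finite-dimensional distributions in $u>0$.

\begin{define}
We say that $X$ satisfies \emph{condition $(\mathrm C_\beta)$} if $v$ is regularly varying of
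index $\beta$, if for each $w>0$ a limit
\begin{equation}\label{strip}
f(ut,(u+w)t)/v(t)\to C(u,u+w)\quad\text{exists locally uniformly in }u\in(0,\infty),
\end{equation}
and if
\begin{equation}\label{lind}
\E\Big[\bar X(t)^2\,\1_{\{|\bar X(t)|>x\sqrt{n(t)v(t)}\}}\Big]=o(v(t))\quad\text{for all }x>0 .
\end{equation}
We extend $C$ by symmetry and by $C(u,u):=u^\beta$.
\end{define}

In \cite{IMM17}, $f$ is called \emph{uniformly regularly varying in strips} when $C>0$, and
\emph{fictitious regularly varying} when $C$ vanishes off the diagonal; see
Remark~\ref{R:hyp}.

\begin{define}
For $\alpha\in(0,1)$, let $\Wi$ be the inverse of the subordinator with Laplace exponent
$\Gamma(1-\alpha)z^\alpha$. For $\beta>-1$, let $V_\beta$ be a centered Gaussian process, and
let $Z_{\alpha,\beta}$ be centered Gaussian given $\Wi$, with covariance and conditional
covariance, respectively,
\[
\int_0^{u}C(u-y,w-y)\,\dd y\qquad\text{and}\qquad\int_{[0,u]}C(u-y,w-y)\,\dd\Wi(y),
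\qquad 0<u\le w .
\]
\end{define}

Being a limit of covariances, $C$ is positive semidefinite and $|C(u,w)|\le(uw)^{\beta/2}$.
Moreover, $\Wi$ is continuous and $\E\Wi(y)=\mathrm{const}\cdot y^\alpha$. Hence these
integrals converge absolutely a.s., and so does $\int_{[0,u]}(u-y)^\rho\,\dd\Wi(y)$ for
$\rho>-1$.

\section{Main results}

\subsection{Domains of attraction}

Below, $\ell$ is slowly varying. The law of $\xi$ is attracted to a stable law of index
$\alpha\in(1,2]$ in three situations:
\begin{itemize}
\item $\alpha=2$ and $\sigma^2:=\operatorname{Var}\xi\in(0,\infty)$;
\item $\alpha=2$, $\sigma^2=\infty$ and $\E[\xi^2\1_{\{\xi\le t\}}]\sim\ell(t)$;
\item $\alpha<2$ and $\Prob\{\xi>t\}\sim t^{-\alpha}\ell(t)$.
\end{itemize}
Let $c$ be a positive continuous function with $c(t)\sim\sigma\sqrt t$ in the first situation
and $t\ell(c(t))\sim c(t)^\alpha$ in the other two. Classically
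(\cite[Section XVII.5]{Fel71}, \cite[Theorem 1.5.12]{BGT89}), $c$ is regularly varying of
index $1/\alpha$, $\E\xi^r<\infty$ for $0<r<\alpha$, and
\begin{equation}\label{clt}
(k\mu-S_k)/c(k)\ \dod\ \Sa(1),\qquad k\to\infty .
\end{equation}
Here $\mathcal S_2$ is a standard Brownian motion. For $\alpha<2$, $\Sa$ is the L\'evy process
with
\[
\log\E e^{\ii z\Sa(1)}=-|z|^\alpha\,\Gamma(1-\alpha)
\big(\cos(\pi\alpha/2)+\ii\operatorname{sign}(z)\sin(\pi\alpha/2)\big).
\]
For $g\in L^\alpha$, the integral $\int g\,\dd\Sa$ satisfies
$\log\E e^{\ii\int g\,\dd\Sa}=\int\log\E e^{\ii g(y)\Sa(1)}\,\dd y$.

Attraction to a stable law of index $\alpha\in(0,1)$ means that
$\Prob\{\xi>t\}\sim t^{-\alpha}\ell(t)$. Then $\nu(t\,\cdot)/n(t)$ converges in distribution
to $\Wi$, see \cite[Corollary 3.4]{MS04}. If $\mu<\infty$, then $\nu(t)/t\to1/\mu$ a.s.
In both cases, therefore,
\begin{equation}\label{Nt}
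N_t:=\frac1{n(t)}\sum_{k\ge0}\delta_{S_k/t}\ \dod\ N,\qquad
N(\dd y):=\begin{cases}\mu^{-1}\dd y,&\mu<\infty,\\ \dd\Wi(y),&\mu=\infty,\end{cases}
\end{equation}
in the vague topology on $[0,\infty)$. The measure $N$ has no atoms.

\subsection{Scaling limits of random processes with immigration}

In both theorems, a term with coefficient zero is to be omitted.

\begin{thm}\label{T:fin}
Let $\xi$ be attracted to a stable law of index $\alpha\in(1,2]$ and let $h$ be eventually
monotone. Put $a(t):=\big(\int_0^tv(y)\,\dd y+c(t)^2h(t)^2\big)^{1/2}$. Suppose that
$p:=\lim c(t)^2h(t)^2/a(t)^2$ exists and that
\begin{itemize}
\item if $p<1$, condition $(\mathrm C_\beta)$ holds for some $\beta>-1$;
\item if $p>0$, $h$ is regularly varying of index $\rho>-1/\alpha$;
\item if $p=1$, $v$ is directly Riemann integrable or asymptotically equivalent to a positive
monotone function;
\item if $0<p<1$, $X$ and $\xi$ are independent.
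\end{itemize}
Then, with $V_\beta$ and $\Sa$ independent,
\[
\frac{Y(ut)-\mu^{-1}\int_0^{ut}h(y)\,\dd y}{a(t)}\ \fdc\
\sqrt{\frac{(1-p)(1+\beta)}{\mu}}\,V_\beta(u)
+\sqrt p\,\mu^{-1-1/\alpha}\int_0^u(u-y)^\rho\,\dd\Sa(y).
\]
\end{thm}

\begin{thm}\label{T:inf}
Let $\Prob\{\xi>t\}\sim t^{-\alpha}\ell(t)$ with $\alpha\in(0,1)$. Put
$a(t):=\big(n(t)v(t)+n(t)^2h(t)^2\big)^{1/2}$. Suppose that $q:=\lim n(t)^2h(t)^2/a(t)^2$
exists and that
\begin{itemize}
\item if $q<1$, $X$ and $\xi$ are independent and $(\mathrm C_\beta)$ holds for some
$\beta\ge-\alpha$; when $\beta=-\alpha$, $nv$ is asymptotically equivalent to a positive
increasing function;
\item if $0<q<1$, $h$ is eventually positive, and we set $\rho:=(\beta-\alpha)/2$;
\item if $q=1$, $h$ is regularly varying of index $\rho\ge-\alpha$; when $\rho=-\alpha$, $nh$
is asymptotically equivalent to a positive increasing function.
\end{itemize}
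Then, with the same $\Wi$ in both terms,
\[
\frac{Y(ut)}{a(t)}=\frac{\Prob\{\xi>t\}\,Y(ut)}{\sqrt{v(t)\Prob\{\xi>t\}+h(t)^2}}\ \fdc\
\sqrt{1-q}\,Z_{\alpha,\beta}(u)+\sqrt q\int_{[0,u]}(u-y)^\rho\,\dd\Wi(y).
\]
\end{thm}

\begin{rem}\label{R:hyp}
These are Theorems 2.4 and 2.5 of \cite{IMM17}. We have dropped the assumptions that
$h\not\equiv0$, that $v$ has a monotone equivalent when $\beta=0$, that $\int_0^\infty v=\infty$
in the monotone alternative for $p=1$, and that $nh\to\infty$ when $\rho=-\alpha$. On the other
hand, two conditions are not printed in \cite{IMM17}, and the theorems are false without them.

(a) In the fictitious case, \cite{IMM17} asks only for pointwise convergence in \eqref{strip}.
The proof given there uses uniformity and leaves this case to the reader, and the later
paper \cite{DI20} assumes uniformity in both cases, as we do. Example~\ref{E:counter} shows
that pointwise convergence is not enough.

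(b) For $0<q<1$ the sign of $h$ must be fixed. Replacing $X$ by $-X$ preserves the other
hypotheses and turns $Y$ into $-Y$, whereas the limit has positive mean.
\end{rem}

\section{A counterexample}

This section justifies Remark~\ref{R:hyp}(a) and is not used in the proofs.

\begin{example}\label{E:counter}
Let $\xi$ be integer-valued, with a law as in either theorem. The measure $\Lambda:=\E N$ has
no atoms, and $\theta:=\Lambda((0,1/2))/2>0$. We construct integers $t_j$ with
$t_{j+1}>4t_j$, and finite unions of compact intervals
$\varnothing=F_0\subset F_1\subset\cdots$ with $\Lambda(F_j)<\theta$.

Given $F_{j-1}$, the open set $O_j:=(0,1/2)\setminus F_{j-1}$ has $\Lambda(O_j)>\theta$. By
\eqref{Nt} and Fatou's lemma we can choose $t_j$ so large that $\E N_{t_j}(O_j)\ge\theta$. For
each integer $k$ with $k/t_j\in O_j$, declare the intervals
\[
[t_j-k,\,t_j-k+\eps_j)\quad\text{and}\quad[2t_j-k,\,2t_j-k+\eps_j)
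\]
to be \emph{paired}. For $s$ in the first and $s'$ in the second, the ratio $(s'-2s)/(s'-s)$ is
close to $k/t_j$. Take $\eps_j\in(0,1)$ so small that all these ratios are covered by finitely
many compact subintervals of $O_j$ whose union with $F_{j-1}$ has $\Lambda$-measure less than
$\theta$. Call this union $F_j$.

Extend the paired intervals to a locally finite partition of $[0,\infty)$ into right-open
intervals of length at most $1$. On each of them let $\bar X$ equal a symmetric random sign.
The signs are independent, except that paired intervals share one. Let
$X:=\bar X+\1_{[0,1)}$ be independent of $\xi$. Then $v\equiv1$, \eqref{lind} holds, and
$p=0$ or $q=0$. The ratio above is constant along rays, so for $u<w$ the ray
$\{(ut,wt):t>0\}$ meets products of paired intervals for at most one $j$. Hence $f(ut,wt)=0$
for large $t$, and all the hypotheses printed in \cite{IMM17} hold with $\beta=0$.

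Put $M(t):=\sum_k\bar X_{k+1}(t-S_k)$. Both $Y-M$ and the centering are bounded, so the
asserted conclusion would make $(M(t),M(2t))/\sqrt{n(t)}$ converge to a centered uncorrelated
pair. As $\E M(t)^4\le3\E\nu(t)^2\le6U(t)^2=O(n(t)^2)$, this would force
$\E M(t)M(2t)=o(n(t))$. However,
\[
\E M(t_j)M(2t_j)=\E\sum_kf(t_j-S_k,2t_j-S_k)\ge n(t_j)\,\E N_{t_j}(O_j)\ge\theta\,n(t_j).
\]
\end{example}

\section{Proofs of main results}

We prove Theorems~\ref{T:fin} and~\ref{T:inf} together, writing $p$ for $q$ in the latter. The
letter $K$ stands for finite constants that may change from line to line. The two regimes
differ through the following dictionary, in which $\lambda:=0$ if $p=1$.
\[
\begin{array}{c|cccc}
 & b(t) & \eta & \Psi(z) & \lambda\\ \hline
\mu<\infty & c(t) & 1-\xi/\mu & \log\E e^{\ii z\Sa(1)/\mu} & (1-p)(1+\beta)\\
\mu=\infty & n(t) & 1 & \ii z & 1-p
\end{array}
\]
With $\psi(z):=\E e^{\ii z\eta}-1$ we have
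\begin{equation}\label{psi}
n(t)\,\psi(z/b(t))\to\Psi(z)\quad\text{locally uniformly in }z\in\R .
\end{equation}
This is obvious for $\mu=\infty$, and it is \eqref{clt} in terms of characteristic functions
for $\mu<\infty$.

\subsection{Reduction to a single sum}

\paragraph{The normalization.}
If $p<1$, then $a^2\sim nv/\lambda$, by Lemma~\ref{L:rv}(c) when $\mu<\infty$. If $p>0$, then
$a\sim bh/\sqrt p$. So $a$ is regularly varying, with positive index if $\mu<\infty$ and
nonnegative index if $\mu=\infty$. It is equivalent to an increasing function, by
Lemma~\ref{L:rv}(b) if the index is positive and by hypothesis if it is zero. We may thus take
$a$ positive and increasing on $[0,\infty)$. Let $\rho$ be the index of $a/b$; for $p>0$ this
is the $\rho$ of the theorems.

\paragraph{If $p=1$, we may replace $X$ by $h$.}
By orthogonality of martingale differences, the error $\sum_k\bar X_{k+1}(t-S_k)$ has second
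moment $\E\sum_kv(t-S_k)$. We check that this is $o(a(t)^2)$.

For $\mu<\infty$, Lemma~\ref{L:ren}(a) bounds it by $U(1)\sum_{0\le l\le t}\sup_{[l,l+1]}v$.
This sum is bounded if $v$ is directly Riemann integrable. If $v$ has a monotone equivalent,
then $\sup_{[l,l+1]}v\le4\int_{l-1}^{l+2}v$ for large $l$, so the sum is
$O(1+\int_0^{t+2}v)=o(a(t)^2)$.

For $\mu=\infty$ we have $v=o(a^2/n)$. Given $x>0$, there are $s_0$ and $K$ such that
$v(s)\le(xa(t)^2+K\1_{\{s\le s_0\}})\Prob\{\xi>s\}$ for $0\le s\le t$. By
Lemma~\ref{L:ren}(b), the second moment is at most $xa(t)^2+o(1)$, and $x$ is arbitrary.

From now on $\bar X\equiv0$ if $p=1$. Consequently, $X$ and $\xi$ are independent unless
$\mu<\infty$ and $p=0$, and in all cases
\begin{equation}\label{norm}
\frac{n(t)v(t)}{a(t)^2}\to\lambda,\qquad\frac{b(t)h(t)}{a(t)}\to\sqrt p .
\end{equation}
By local boundedness, it follows that $v\le Ka^2/n$ and $|h|\le Ka/b$ on $[0,\infty)$.

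\paragraph{The centering.}
Let $\mu<\infty$. Since $\rho>-1/\alpha$ and $2-\alpha<1/\alpha$, we can choose $\gamma$ with
$\max(-\rho,2-\alpha)<\gamma<1/\alpha$. Then $\E\xi^{2-\gamma}<\infty$, and
Lemmas~\ref{L:rem} and~\ref{L:rv}(b) give
\[
\E|\Delta(t)|\le K\sup_{s\le t}\frac{(1+s)^\gamma a(s)}{c(s)}\sim K\,\frac{t^\gamma a(t)}{c(t)}=o(a(t)).
\]
In view of \eqref{idea}, it remains in both theorems to study
$\sum_k\big(\bar X_{k+1}(t-S_k)+h(t-S_k)\eta_{k+1}\big)$, where $\eta_k$ is the copy of $\eta$
built from $\xi_k$.

\paragraph{The goal.}
Fix $0=u_0<u_1<\dots<u_m$ and $\theta_1,\dots,\theta_m\in\R$. For $y\ge0$ put
\[
A_t(y):=\sum_{j}\theta_j\frac{\bar X(t(u_j-y))}{a(t)},\qquad
H_t(y):=\sum_{j}\theta_j\frac{h(t(u_j-y))}{a(t)},\qquad G_t(y):=A_t(y)+H_t(y)\eta .
\]
Let $G_{t,k}$ be the copy of $G_t$ built from $(X_k,\xi_k)$. With sums over the indices for
which $u_j,u_l>y$, define
\[
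\kappa(y):=-\frac\lambda2\sum_{j,l}\theta_j\theta_l\,C(u_j-y,u_l-y)
+\Psi\Big(\sqrt p\sum_j\theta_j(u_j-y)^\rho\Big).
\]
Then $\operatorname{Re}\kappa\le0$. The function $\kappa$ is a.s.\ $N$-integrable, because it
vanishes beyond $u_m$ and its singularities at the $u_j$ are at worst powers with exponents
greater than $-1$. We shall prove that
\begin{equation}\label{goal}
\E\exp\Big(\ii\sum_{k\ge0}G_{t,k+1}(S_k/t)\Big)\to\E\exp\Big(\int\kappa\,\dd N\Big).
\end{equation}
The right-hand side is the characteristic function, at $(\theta_1,\dots,\theta_m)$, of the
asserted limit at times $u_1,\dots,u_m$. To see this, use $\Psi(z)/\mu=\Psi(\mu^{-1/\alpha}z)$
if $\mu<\infty$, and condition on $\Wi$ if $\mu=\infty$. So \eqref{goal} implies both theorems.

\subsection{The characteristic function of one immigrant}

Put $\varphi_t(y):=\E e^{\ii G_t(y)}$, which equals $1$ for $y>u_m$. Omitting arguments,
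\begin{equation}\label{split}
\varphi-1=(\E e^{\ii A}-1)+\psi(H)+R,\qquad R:=\E\big[(e^{\ii A}-1)(e^{\ii H\eta}-1)\big].
\end{equation}
Since $\E A=0$ and $\E|e^{\ii H\eta}-1|^2=-2\operatorname{Re}\psi(H)$, Taylor's formula and the
Cauchy--Schwarz inequality yield
\begin{equation}\label{cs}
|\E e^{\ii A}-1|\le\tfrac12\E A^2,\qquad|R|^2\le2|\psi(H)|\,\E A^2 .
\end{equation}
We need a limit for $\varphi_t$ away from the points $u_j$ and a bound near them.

\paragraph{The limit.}
For $0<\eps<\min_j(u_j-u_{j-1})$ let $I_\eps:=[0,u_m]\setminus\bigcup_{j\ge1}(u_j-\eps,u_j]$.
We claim that
\begin{equation}\label{limit}
n(t)(\varphi_t(y)-1)\to\kappa(y)\quad\text{uniformly in }y\in I_\eps .
\end{equation}
For such $y$, each argument $t(u_j-y)$ is negative or lies in $[\eps t,u_mt]$. All limits in
this paragraph are uniform. By \eqref{norm} and Lemma~\ref{L:rv}(a),
$b(t)H\to\sqrt p\sum_j\theta_j(u_j-y)^\rho$. So by \eqref{psi}, $n(t)\psi(H)$ tends to the
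second term of $\kappa$. If $p=1$, then $A=R=0$ and we are done.

Let $p<1$. By \eqref{norm}, \eqref{strip} and Lemma~\ref{L:rv}(a), $-n(t)\E A^2/2$ tends to the
first term of $\kappa$. Put $\chi(z):=z^2\wedge|z|^3$. For $x>0$ and $s\in[\eps t,u_mt]$,
\[
n(t)\,\E\chi\Big(\frac{\bar X(s)}{a(t)}\Big)
\le\frac{n(t)}{a(t)^2}\Big(x\,v(s)+\E\big[\bar X(s)^2\1_{\{|\bar X(s)|>xa(t)\}}\big]\Big)=O(x)+o(1),
\]
by \eqref{lind}, because $n(t)\asymp n(s)$ and $a(t)^2\asymp n(s)v(s)$. Since
$\chi(\sum_j\theta_jz_j)\le K\sum_j\chi(z_j)$, we get $n(t)\E\chi(A)\to0$. The inequality
$|e^{\ii z}-1-\ii z+z^2/2|\le\chi(z)$ now shows that $n(t)(\E e^{\ii A}-1)$ tends to the first
term of $\kappa$.

Finally, $n(t)R\to0$. Indeed, if $X$ and $\xi$ are independent, then
$R=(\E e^{\ii A}-1)\psi(H)=O(n(t)^{-2})$. Otherwise $p=0$, so $n(t)\psi(H)\to0$ and \eqref{cs}
applies. This proves \eqref{limit}.

\paragraph{The bound.}
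Let $\delta:=0$ if $\mu=\infty$. If $\mu<\infty$, fix $\delta\in(0,1)$ smaller than the index
of $a$. By monotonicity of $a$ or by Lemma~\ref{L:rv}(b), respectively,
$a(s)/a(t)\le K((1+s)/t)^\delta$ for $t\ge1$ and $0\le s\le u_mt$. In that range, therefore,
\[
\frac{a(s)}{a(t)}\le K,\qquad\frac{a(s)}{a(t)n(s)}\le Kg_t(s),\qquad\text{where}\quad
g_t(s):=\begin{cases}t^{-\delta}(1+s)^{\delta-1},&\mu<\infty,\\ \Prob\{\xi>s\},&\mu=\infty.\end{cases}
\]
The function $g_t$ is decreasing. Let $y\in(u_{j-1},u_j]$ and $s_l:=t(u_l-y)$ for $l\ge j$. From
$v\le Ka^2/n$ we get $\E A^2\le K\sum_{l\ge j}g_t(s_l)\le Kg_t(s_j)$. From $|h|\le Ka/b$ we get
$|H|\le Ka(s_l)/(a(t)b(s_l))$ for some $l\ge j$. Lemma~\ref{L:psi} with $s=s_l$ then gives
$|\psi(H)|\le Kg_t(s_l)\le Kg_t(s_j)$. By \eqref{split} and \eqref{cs},
\begin{equation}\label{major}
|\varphi_t(y)-1|\le Kg_t(t(u_j-y)),\qquad y\in(u_{j-1},u_j],\ t\ge1 .
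\end{equation}

\subsection{Proofs of Theorems \ref{T:fin} and \ref{T:inf}}

We first show that
\begin{equation}\label{prod}
\Pi_t:=\prod_{k\ge0}\varphi_t(S_k/t)\ \dod\ \exp\Big(\int\kappa\,\dd N\Big).
\end{equation}
Compare $\Pi_t$ with
$\Pi_{t,\eps}:=\exp(\int_{I_\eps}\kappa\,\dd N_t)=\prod_{k:\,S_k/t\in I_\eps}e^{\kappa(S_k/t)/n(t)}$.
All factors lie in the unit disc, where $|\prod z_k-\prod w_k|\le\sum|z_k-w_k|$. Hence, by
\eqref{major},
\[
\E|\Pi_t-\Pi_{t,\eps}|\le U(u_mt)\sup_{I_\eps}\big|\varphi_t-e^{\kappa/n(t)}\big|
+K\sum_{j=1}^m\E\sum_{k\ge0}g_t(u_jt-S_k)\1_{\{0\le u_jt-S_k\le\eps t\}} ,
\]
with $K$ independent of $\eps$. The first term tends to $0$ by \eqref{limit}, since $\kappa$ is
bounded on $I_\eps$ and $U(u_mt)=O(n(t))$ by Lemma~\ref{L:ren}. The upper limit of the second
term tends to $0$ as $\eps\downarrow0$: it is $O(\eps^\delta)$ by Lemma~\ref{L:ren}(a) if
$\mu<\infty$, and Lemma~\ref{L:ren}(b) applies if $\mu=\infty$.

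The bounded function $\kappa\1_{I_\eps}$ has at most countably many discontinuities
(Lemma~\ref{L:C}) and $N$ has no atoms. So \eqref{Nt} gives
$\Pi_{t,\eps}\dod\exp(\int_{I_\eps}\kappa\,\dd N)$. As $\eps\downarrow0$, this limit tends a.s.\
to $\exp(\int\kappa\,\dd N)$, and \eqref{prod} follows.

If $\mu=\infty$, the $G_{t,k}$ depend only on the $X_k$, which are independent of the arrival
times. So the left-hand side of \eqref{goal} equals $\E\Pi_t$, and \eqref{goal} follows from
\eqref{prod} and $|\Pi_t|\le1$.

If $\mu<\infty$, the limit in \eqref{prod} is a nonzero constant. With
$\F_k:=\sigma((X_l,\xi_l):l\le k)$ we have
$\E[e^{\ii G_{t,k+1}(S_k/t)}\,|\,\F_k]=\varphi_t(S_k/t)$, so \eqref{goal} follows from
Lemma~\ref{L:cond}. Both theorems are proved.\qed

\begin{rem}
Applied to $\bar X$, the same proof gives Propositions 2.1 and 2.2 of \cite{IMM17} under
$(\mathrm C_\beta)$. In that case $H=\Delta=0$, so no attraction hypothesis is needed when
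$\mu<\infty$.
\end{rem}

\begin{rem}
For $\alpha<2$, Theorem~\ref{T:fin} holds without any independence assumption, which answers in
that range a question left open in \cite[Section 1.2]{IMM17}. Independence served only to show
that $n(t)R\to0$ on $I_\eps$. There $|H|\le K/c(t)$, so for $x\in(0,1)$
\[
|R|\le\frac K{c(t)}\,\E\big[|A\eta|\1_{\{|\eta|\le xc(t)\}}\big]
+2x^2\,\Prob\{|\eta|>xc(t)\}+4\,\Prob\{|A|>x^2\}.
\]
Multiply by $n(t)$ and let $t\to\infty$. The first term is $O(x^{1-\alpha/2})$ by the
Cauchy--Schwarz inequality and Lemma~\ref{L:rv}(c). The second is $O(x^{2-\alpha})$, and the
third vanishes because $n(t)\E\chi(A)\to0$. Now let $x\downarrow0$.
\end{rem}

\section{Auxiliary results}

The first lemma collects Theorems 1.5.2 and 1.5.3 and Proposition 1.5.8 of \cite{BGT89}. The next
two are also known, and we include their short proofs.

\begin{lemma}\label{L:rv}
Let $g$ be locally bounded on $[0,\infty)$ and regularly varying of index $r$.
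\begin{itemize}
\item[(a)] $g(ut)/g(t)\to u^r$ locally uniformly in $u>0$.
\item[(b)] $\sup_{s\le t}g(s)\sim g(t)$ if $r>0$, and $\sup_{s\ge t}g(s)\sim g(t)$ if $r<0$.
\item[(c)] $\int_0^tg(y)\,\dd y\sim tg(t)/(1+r)$ if $r>-1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:ren}
{\rm(a)} The expected number of epochs $S_k$ in an interval of length $1$ is at most $U(1)$.
Consequently, for $\gamma\in[0,1)$ there is $K$ such that, for all $t\in\R$ and $r\ge0$,
\begin{equation}\label{block}
\E\sum_k(1+t-S_k)^{-\gamma}\1_{\{0\le t-S_k\le r\}}\le K(1+r)^{1-\gamma}.
\end{equation}
{\rm(b)} Let $\bar F(s):=\Prob\{\xi>s\}$ be regularly varying of index $-\alpha\in(-1,0)$, and put
\[
Q(t,r):=\E\sum_k\bar F(t-S_k)\1_{\{0\le t-S_k\le r\}} .
\]
Then $Q\le1$, $U(t)\le1/\bar F(t)$ and $\lim_{\eps\downarrow0}\limsup_{t\to\infty}Q(t,\eps t)=0$.
\end{lemma}

\begin{proof}
(a) Restart the walk at its first visit to the interval. For \eqref{block}, sum over unit
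intervals.

(b) We have $Q(t,r)=\sum_k\Prob\{t-r\le S_k\le t<S_{k+1}\}=\Prob\{t-S_{\nu(t)-1}\le r\}$. In
particular, $1=Q(t,t)\ge\bar F(t)U(t)$. By the Dynkin--Lamperti theorem
\cite[Theorem 8.6.3]{BGT89}, $(t-S_{\nu(t)-1})/t$ converges in distribution to the beta law with
parameters $1-\alpha$ and $\alpha$, which has no atom at $0$.
\end{proof}

\begin{lemma}\label{L:cond}
For each $t$, let $\zeta_k=\zeta_{t,k}$, $k\ge0$, be real and $\F_{k+1}$-measurable, and put
$\phi_k:=\E[e^{\ii\zeta_k}\,|\,\F_k]$. Suppose that a.s.\ $\zeta_k=0$ and $\phi_k=1$ for all large
$k$. If $\prod_k\phi_k$ converges in probability to a constant $z\ne0$ as $t\to\infty$, then
$\E e^{\ii\sum_k\zeta_k}\to z$.
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{k:|\phi_0\cdots\phi_k|<|z|/2\}$. Since $\{\tau>k\}\in\F_k$, the sequence
$M_k:=\prod_{l<k\wedge\tau}e^{\ii\zeta_l}/\phi_l$ is a martingale. It is bounded by $2/|z|$, so
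$\E M_\infty=1$. With probability tending to $1$ we have $|\prod_k\phi_k|\ge|z|/2$. On that
event $\tau=\infty$ and $e^{\ii\sum_k\zeta_k}=M_\infty\prod_k\phi_k$. Thus
$e^{\ii\sum_k\zeta_k}-zM_\infty$ is bounded and tends to $0$ in probability. Take expectations.
\end{proof}

\begin{lemma}\label{L:rem}
Let $\gamma\in(0,1)$ and $\E\xi^{2-\gamma}<\infty$, and let $h\in D$ be monotone on
$[t_0,\infty)$. Then there is $K$ such that
\[
\E|\Delta(t)|\le KM,\qquad M:=\sup_{0\le s\le t}(1+s)^\gamma|h(s)|,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Since $\int_0^th(y)\,\dd y=\sum_k\int_0^{\xi_{k+1}}h(t-S_k-x)\,\dd x$ and $\xi_{k+1}$ is
independent of $S_k$,
\[
\E|\Delta(t)|\le\int_0^\infty\Prob\{\xi>x\}\,\omega(x)\,\dd x,\qquad
\omega(x):=\E\sum_k|h(t-S_k)-h(t-S_k-x)| .
\]
It suffices to show that $\omega(x)\le KM(1+x)^{1-\gamma}$. Put $r:=x+t_0$. By \eqref{block} at
$t$ and at $t-x$, the terms with $t-S_k\le2r$ contribute at most $KM(1+2r)^{1-\gamma}$. Other
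terms occur only if $2r<t$. For $s\in(2r,t]$, monotonicity gives
\[
|h(s)-h(s-x)|=\int_{(r,t]}\1_{\{z\le s<z+x\}}\,|\dd h|(z).
\]
The expected number of $k$ with $z\le t-S_k<z+x$ is at most $K(1+x)$, by \eqref{block} with
exponent $0$. So these terms contribute at most $K(1+x)|h(t)-h(r)|\le2KM(1+x)(1+r)^{-\gamma}$.
Both contributions are of the required size.
\end{proof}

\begin{lemma}\label{L:psi}
For each $L>0$ there is $K$ such that $|\psi(z)|\le K|z|\,b(s)/n(s)$ whenever $s\ge0$ and
$|z|\le L/b(s)$.
\end{lemma}

\begin{proof}
The inequality $|\psi(z)|\le|z|\,\E|\eta|$ settles the case $\mu=\infty$, and also the case of
bounded $s$. Let $\mu<\infty$. Then $|\psi|$ is even and $|\Psi(z)|=|\Psi(1)||z|^\alpha$ with
$\Psi(1)\ne0$. As $c$ is continuous and tends to infinity, \eqref{psi} shows that
$x\mapsto x|\psi(1/x)|$ is regularly varying of index $1-\alpha<0$. By Lemma~\ref{L:rv}(b) and
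\eqref{psi}, for large $s$ and $0<|z|\le L/c(s)$,
\[
\frac{|\psi(z)|}{|z|}\le2\,\frac{c(s)}L\Big|\psi\Big(\frac L{c(s)}\Big)\Big|\le K\,\frac{c(s)}{n(s)} .
\qedhere
\]
\end{proof}

\begin{lemma}\label{L:C}
Under \eqref{strip}, each function $u\mapsto C(u,u+w)$ has at most countably many
discontinuities.
\end{lemma}

\begin{proof}
The paths of $\bar X$ and the function $v=\E\bar X^2$ are right-continuous, so $\bar X$ is
right-continuous in $L^2$. Hence $u\mapsto f(ut,(u+w)t)/v(t)$ is right-continuous, and so is its
locally uniform limit. A right-continuous function has at most countably many discontinuities.
\end{proof}

\end{document}
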